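\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cut}{\operatorname{cut}}

\title{Gibbs Sampling for Hierarchical Bayesian Inverse Problems:\\
Polynomial Mixing and a Computational Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

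\begin{document}
\maketitle

\begin{abstract}
This paper proves that the standard two-block Gibbs sampler for sparse hierarchical Bayesian inverse problems mixes in a number of iterations polynomial in the dimension $d$. The result covers gamma, generalized gamma, and horseshoe hyperpriors, in a regime where the posterior contracts at the minimax rate and can have exponentially many modes. The sampler is started near a convex \emph{maximum a posteriori} estimator, and no lower bound is placed on the nonzero entries of the unknown. It suffices that the restricted isometry constant of the forward map be at most $c/\log d$. This order is sharp: at $C/\log d$, no polynomial-time algorithm has the same guarantee unless $\mathrm{NP}\subset\mathrm{P/poly}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Conditionally Gaussian priors are a standard tool for recovering a sparse, high-dimensional parameter from few noisy measurements. Each coordinate of the unknown receives its own variance, and a hyperprior makes most variances small. Gamma and generalized gamma hyperpriors are common in inverse problems \cite{CSS,CPSS}, and the normal--gamma and horseshoe priors are their counterparts in statistics \cite{GB,CPS}. The main reason to prefer these models to a penalized least-squares method is that the posterior distribution quantifies uncertainty. To benefit from it, one needs a posterior that concentrates near the truth and an algorithm that can sample from it.

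Sanz-Alonso and Waniorek \cite{SW} showed that the \emph{maximum a posteriori} (MAP) estimator for convex gamma models attains the minimax rate under restricted strong convexity. They asked about generalized gamma hyperpriors, and about the tradeoff between statistical accuracy and computational cost. For the full posterior this tradeoff is severe. The Laplace prior gives a log-concave posterior with a rate-optimal mode, but that posterior does not contract at the optimal rate \cite{CSV}. Optimal contraction is obtained from priors with a sharp peak at zero and a thick tail \cite{SL}, and their posteriors are in general multimodal.

In practice these posteriors are explored by a Gibbs sampler that alternates between the unknown and the variances; see \cite{CS} for another approach. Geometric ergodicity has been proved for normal--gamma and horseshoe models \cite{PK,JOB,BKP,BBJJ}, and couplings give numerical estimates of the mixing time \cite{BBJJ}. These results give no polynomial bound in the dimension. Polynomial bounds are known for the log-concave Bayesian Lasso \cite{LZ}. A separate line of work concerns spike-and-slab priors. The bounds in \cite{YWJ,At} rely on signal-strength conditions under which a single support dominates. Without such conditions, purpose-built samplers have been analyzed for random forward maps, with the number $n$ of measurements proportional to $d$ \cite{MW}, or of order $s^3$ \cite{KSTZ1}, $s^{3/2}$ \cite{KSTZ2}, and $s$ \cite{LXC} up to logarithms, where $s$ is the sparsity. These works do not address gamma or horseshoe hyperpriors, or the Gibbs sampler used with them.

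In this paper we prove that this Gibbs sampler, with its transition kernel unchanged, mixes in polynomial time from a computable initialization. To our knowledge, this is the first such bound for a gamma or horseshoe posterior that contracts at the minimax rate. The condition on the forward map is deterministic, and the unknown is not assumed to be drawn from the prior. We also show that the condition cannot be substantially relaxed by any algorithm. In particular, restricted strong convexity suffices for optimal point estimation but not for posterior sampling.

The proof uses Bochner's method for jump processes \cite{BCDP}. We keep the sign of the first-order interaction between two coordinates, as is done in the analysis of high-temperature spin glasses, and arrive at a spectral condition in the spirit of \cite{BB,EKZ}. Here that condition holds only near the truth, so Bochner's inequality has a defect and does not by itself rule out isolated modes. We show that posterior contraction makes the defect small enough for a very crude Holley--Stroock comparison \cite{HS} to finish the proof. The outcome is a weak Poincar\'e inequality in the sense of \cite{RW}. Contraction and a warm start have been combined before to bound mixing times, in \cite{At} and, under local log-concavity, in \cite{NW}.

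\subsection*{Outline and Main Contributions}
Section \ref{sec:problem} describes the model, the sampler, and three examples. Section \ref{sec:general} develops the general theory, and Section \ref{sec:models} gives its consequences for random data together with the lower bound. Proofs are in Section \ref{sec:proofs} and the appendices. Section \ref{sec:conclusions} discusses what remains open. The main contributions are the following.
\begin{itemize}
\item Theorem \ref{thm:tensor} shows that the posterior satisfies the Efron--Stein inequality of a product measure, up to a factor $2$ and an exponentially small defect.
\item Theorem \ref{thm:main}, the main result, proves polynomial mixing of the Gibbs sampler. It applies to every forward map whose restricted isometry constant of order $Cs$ is at most $c/\log d$. By Corollary \ref{cor:gauss}, $n\gtrsim(s+\log d)\log^2d$ Gaussian measurements suffice.
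\item Theorem \ref{thm:hard} shows that the guarantee of Theorem \ref{thm:main} is computationally intractable at isometry constant $C/\log d$. The Gibbs sampler therefore reaches the computational threshold up to a constant factor.
\end{itemize}

\section{Problem Formulation}\label{sec:problem}

We observe
\begin{equation}\label{eq:data}
y=Au^\star+\varepsilon,\qquad \varepsilon\sim\Nc(0,I_n),
\end{equation}
where $A\in\R^{n\times d}$ has columns of unit Euclidean norm and $u^\star$ is supported on a set $S$ of size $s\ge1$. Throughout, $L:=\log d$. In this scaling the minimax squared error is of order $sL$ when $s\le d^{1-c}$ \cite{RWY}. It becomes $sL/n$ if the columns have norm $\sqrt n$, as in \cite{SW}.

Given a hyperprior $h$ on $(0,\infty)$, the hierarchical model is
\[
u\,|\,\theta\sim\Nc(0,D_\theta),\qquad D_\theta=\operatorname{diag}(\theta),\qquad \theta_j\overset{\text{i.i.d.}}{\sim}h.
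\]
Let $\phi_\theta$ be the $\Nc(0,\theta)$ density. Under the prior $\Pi$, the coordinates of $u$ are independent with density $p(x)=\int\phi_\theta(x)\,h(\dd\theta)$, which is even and decreasing in $|x|$. Writing $\xi:=A^T(y-Au^\star)$ and $v:=u-u^\star$, the posterior of $u$ is
\begin{equation}\label{eq:post}
\mu(\dd u)\propto\Lambda(u)\,\Pi(\dd u),\qquad \Lambda(u):=\exp\Bigl(\xi^Tv-\tfrac12\|Av\|_2^2\Bigr).
\end{equation}

The Gibbs sampler replaces the two minimizations in the iterative alternating scheme for MAP estimation \cite{CSS} by two conditional draws. We start it from a point estimate $\hat u$.

\begin{algo}[Gibbs Sampler]\label{alg}
Let $\hat S:=\{j:|\hat u_j|>\sqrt L\}$. For $j\in\hat S$, draw $u^0_j$ independently and uniformly from $[\hat u_j-1,\hat u_j+1]$. Draw the other coordinates from the prior, conditioned on $\sum_{j\notin\hat S}|u_j^0|<1$. For $\ell=0,1,\dots$:
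\begin{enumerate}
\item[(i)] draw $\theta_j\sim q(\cdot\,|\,u_j^\ell)$ independently, where $q(\dd\theta\,|\,x):=\phi_\theta(x)h(\dd\theta)/p(x)$;
\item[(ii)] draw $u^{\ell+1}\sim\Nc(\Sigma_\theta A^Ty,\Sigma_\theta)$, where $\Sigma_\theta:=(A^TA+D_\theta^{-1})^{-1}$.
\end{enumerate}
\end{algo}

We use only two properties of the prior.

\begin{assumption}\label{ass:prior}
There are $a\in(0,1]$, $b\ge1$, and $R\in[d,d^b]$ such that $\|u^\star\|_\infty\le R/2$ and
\begin{align}
\int\min\{|x|,1\}\,p(x)\,\dd x&\le d^{-1-a},\label{eq:P1}\\
\int_{-x}^xp(t)\,\dd t&\le d^b\,x\,p(x),\qquad 0<x\le R.\label{eq:P2}
\end{align}
\end{assumption}

Condition \eqref{eq:P1} says that the prior promotes sparsity. By Markov's inequality, it also gives the conditioning event in Algorithm \ref{alg} probability at least $1-d^{-a}$. Condition \eqref{eq:P2} says that the prior neglects no scale below $R$. Together they imply, for $d\ge2$,
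\begin{equation}\label{eq:thick}
p(x)\ge\tfrac12d^{-2b},\qquad |x|\le R.
\end{equation}
Conditions like \eqref{eq:P1} and \eqref{eq:thick} are the usual ones for optimal contraction \cite{SL}.

In the following examples $R=d^{c'}$ for any fixed $c'\ge1$. Appendix \ref{app:scalar} verifies \eqref{eq:P1} and \eqref{eq:P2} for large $d$, with $a$ and $b$ independent of $d$.

\begin{example}[Gamma Hyperpriors]\label{ex:gamma}
Let $\theta_j=\vartheta G_j^{1/r}$ with $G_j\sim\mathrm{Gamma}(\beta,1)$, which is the generalized gamma family of \cite{CPSS}. Fix $r>0$ and take $\vartheta=R^2$ and $\beta=d^{-c}$ with $c>1$. The case $r=1$ is the gamma hyperprior.
\end{example}

\begin{example}[Inverse Gamma Hyperpriors]\label{ex:inv}
In the same family, fix $r<0$ and $\beta>0$, and take $\vartheta=d^{-c}$ with $c\min\{1/2,|r|\beta\}>1$. The case $r=-1$ gives Student priors.
\end{example}

\begin{example}[The Horseshoe]\label{ex:hs}
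Let $\sqrt{\theta_j}/\tau$ be standard half-Cauchy, where $\tau=d^{-c}$ with $c>1$.
\end{example}

\section{Unified Theoretical Framework}\label{sec:general}

Subsection \ref{ssec:tensor} establishes a structural property of the posterior, and Subsection \ref{ssec:main} deduces the mixing bound. Both results hold for fixed $A$ and $y$.

\subsection{Approximate Tensorization}\label{ssec:tensor}

We write $u_{-j}$ for $u$ with its $j$-th coordinate removed.

\begin{definition}
A probability measure on $\R^d$ tensorizes approximately, with constant $c$ and defect $\zeta$, if every measurable $f:\R^d\to[0,1]$ satisfies
\[
\Var(f)\le c\sum_{j=1}^d\E\Var(f\,|\,u_{-j})+\zeta .
\]
\end{definition}

Product measures satisfy this with $c=1$ and $\zeta=0$, by the Efron--Stein inequality. The coordinates of the posterior interact through the matrix $J:=A^TA-I$, which has zero diagonal. When $d\gg n$ its norm is large, so we can only constrain its principal submatrices $J_{TT}$.

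\begin{definition}\label{def:orth}
Let $K$ be a positive integer and $\kappa>0$. The forward map is $(K,\kappa)$-nearly orthogonal at $S$ if
\begin{align}
\|J_{TT}\|_{op}&\le\kappa/\sqrt L\quad\text{whenever }|T|\le2K,\label{eq:D1}\\
\|J_{TT}\|_{op}&\le\kappa/L\quad\text{whenever }|T\setminus S|\le K/L+2.\label{eq:D2}
\end{align}
\end{definition}

For $K\ge\max\{s,3\}$ and $L\ge3$, both conditions hold at every $S$ of size $s$ if the restricted isometry constant $\max_{|T|\le2K}\|J_{TT}\|_{op}$ is at most $\kappa/L$. The two-level form saves a logarithm for random forward maps.

We measure the sparsity of a vector by $N(u):=\sum_j\min\{|u_j|,1\}$.

\begin{definition}\label{def:reg}
The data $y$ are regular if
\begin{equation}\label{eq:reg}
\sum_{j=1}^de^{\xi_j^2/2}\le d^{1+a/2}\qquad\text{and}\qquad\int\Lambda(u)\,d^{aN(u)}\,\Pi(\dd u)\le d^s.
\end{equation}
\end{definition}

Regular data satisfy $\|\xi\|_\infty\le\sqrt{3L}$. Lemma \ref{lem:reg} shows that the data \eqref{eq:data} are regular with high probability. Define
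\[
\G:=\bigl\{u:N(u)\le K,\ \|u-u^\star\|_2\le20\sqrt{KL}\bigr\},\qquad\omega:=d^{-aK/5},
\]
and let $\bar\mu$ be $\mu$ conditioned on $[-R,R]^d$. These objects appear only in the analysis.

\begin{theorem}\label{thm:tensor}
Under Assumption \ref{ass:prior}, there are $\kappa,C>0$ depending only on $(a,b)$ such that the following holds. Suppose that $d\ge C$, that $Cs\le K\le d$, that $A$ is $(K,\kappa)$-nearly orthogonal at $S$, and that $y$ is regular. Then $\G\subset[-R,R]^d$, $\mu(\G^c)\le\omega$, and $\bar\mu$ tensorizes approximately with constant $2$ and defect $\frac12\sqrt\omega$.
\end{theorem}

The proof is in Appendix \ref{app:tensor}. The contraction statement follows by standard arguments, and the tensorization is the new part.

\subsection{General Bound on the Sampling Error}\label{ssec:main}

Tensorization reduces the analysis of the sampler to a scalar problem. For $z\in\R$, define the probability measure
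\[
\nu_z(\dd x)\propto e^{-(x-z)^2/2}\,p(x)\,\mathbf 1_{\{|x|\le R\}}\,\dd x .
\]
Under $\bar\mu$, the law of $u_j$ given $u_{-j}$ is $\nu_{z_j}$, where
\begin{equation}\label{eq:field}
z_j=z_j(u):=u_j^\star+\xi_j-(Jv)_j .
\end{equation}
The next lemma, proved in Appendix \ref{app:scalar}, bounds the spectral gap of the scalar Gibbs sampler.

\begin{lemma}\label{lem:gap}
Assume \eqref{eq:P2} with $R\ge2$. Let $|z|\le R$, $x\sim\nu_z$, and $\theta\sim q(\cdot\,|\,x)$. For all bounded measurable $F$ and $G$,
\[
\gamma\Var F(x)\le\E\bigl(F(x)-G(\theta)\bigr)^2,\qquad\gamma:=c\,d^{-3b}R^{-2},
\]
where $c\in(0,1)$ is universal.
\end{lemma}

We can now state the main result. It is proved in Appendix \ref{app:main}.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:prior} hold and let $C_0\ge1$. There are $\kappa,C>0$ depending only on $(a,b,C_0)$ such that the following holds. Suppose that $d\ge C$, that $Cs\le K\le d$, that $A$ is $(K,\kappa)$-nearly orthogonal at $S$, and that $y$ is regular. If $\|\hat u-u^\star\|_2^2\le C_0sL$, then the iterates of Algorithm \ref{alg} satisfy
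\[
\bigl\|\mathrm{Law}(u^\ell)-\mu\bigr\|_{TV}\le d^{-aK/40}\qquad\text{for all}\quad\ell\ge C\,d^{3b+1}R^2KL .
\]
\end{theorem}

Since $R\le d^b$ and $K\le d$, the number of iterations is polynomial in $d$. The nonzero entries of $u^\star$ may all lie at the detection threshold. For $A=I$ each of them then has a bimodal posterior, as Step 1 in the proof of Theorem \ref{thm:hard} shows, so that $\mu$ has $2^s$ separated modes of equal mass. The algorithm does not use $s$ or $K$.

A suitable $\hat u$ can be computed by convex optimization. Take the MAP estimator of \cite[Example 2.3]{SW} for the forward map $\sqrt nA$, with $\lambda=4\sqrt{L/n}$ and hyperparameter $\eta$ small enough, and multiply it by $\sqrt n$. In our scaling, \cite[Theorem 4.1]{SW} gives $\|\hat u-u^\star\|_2^2\le C_0sL$ with a universal $C_0$, provided that $\|\xi\|_\infty\le2\sqrt L$ and
\[
\|Aw\|_2^2\ge\tfrac12\|w\|_2^2-\|w\|_1^2/(1024s)\qquad\text{for all }w\in\R^d .
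\]
For small $\kappa$, these conditions follow from \eqref{eq:reg} and from \eqref{eq:bil} below. We call this choice of $\hat u$ the \emph{convex MAP estimator}. The Lasso would serve equally well.

\section{Sampling Error for Sparsity-Promoting Models}\label{sec:models}

The results in this section apply to each of Examples \ref{ex:gamma}--\ref{ex:hs}. They are proved in Section \ref{sec:proofs}.

\subsection{Gaussian Noise and Random Forward Maps}

\begin{lemma}\label{lem:reg}
Assume \eqref{eq:P1} and let $d$ be large in terms of $a$. For every $A$ with unit columns and every $u^\star$, the data \eqref{eq:data} are regular with probability at least $1-d^{-a/3}$. The data $y=Au^\star$ are also regular.
\end{lemma}

Theorem \ref{thm:main} thus applies to any ensemble with good restricted isometry constants. For example, it applies to randomly subsampled Hadamard matrices with $n\ge s\,\mathrm{polylog}(d)$ rows \cite{RV}. For Gaussian forward maps we obtain the following.

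\begin{corollary}\label{cor:gauss}
Let Assumption \ref{ass:prior} hold, and let $A$ be obtained by normalizing the columns of a standard Gaussian matrix that is independent of the noise. There is $C$ depending only on $(a,b)$ such that, if $d\ge Cs$ and
\[
n\ge C(s+\log d)\log^2d,
\]
then the following holds with probability at least $1-d^{-a/4}$ over $A$ and $\varepsilon$. Algorithm \ref{alg}, started from the convex MAP estimator, satisfies for every $\ell\ge Cd^{3b+1}R^2sL$
\[
\bigl\|\mathrm{Law}(u^\ell)-\mu\bigr\|_{TV}\le d^{-s},\qquad\Prob\bigl(\|u^\ell-u^\star\|_2^2>Cs\log d\ \big|\ A,y\bigr)\le2d^{-s}.
\]
\end{corollary}

The iterates are therefore both accurate posterior samples and estimators with the minimax rate.

\subsection{The Computational Threshold}

Point estimation needs only a small constant isometry bound. The next result shows that the factor $1/L$ in Definition \ref{def:orth} is intrinsic to sampling. It uses one more property, which all three examples have after enlarging $b$:
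\begin{equation}\label{eq:P3}
p(1)\le b\,x^b\,p(x),\qquad1\le x\le d.
\end{equation}
Algorithms access real inputs through their binary expansions. The posterior is always \eqref{eq:post}, with unit noise variance in the likelihood.

\begin{theorem}\label{thm:hard}
Fix priors, one for each large $d$, that satisfy \eqref{eq:P1}, \eqref{eq:P2}, and \eqref{eq:P3} with the same $a$ and $b$. Consider forward maps with unit columns and $n\le2d$, and $\sqrt d$-sparse unknowns with $\|u^\star\|_\infty\le L$. There is a universal constant $C$ such that, unless $\mathrm{NP}\subset\mathrm{P/poly}$, no randomized polynomial-time algorithm with input $(A,y,u^\star)$ outputs a sample within total variation distance $1/2$ of $\mu$ in either of the following senses:
\begin{enumerate}
\item[(i)] for every instance with $\|A^TA-I\|_{op}\le C/L$ and $y=Au^\star$;
\item[(ii)] for every instance with $\|A^TA-I\|_{op}\le C/\sqrt L$, with probability at least $1/2$ over the noise in \eqref{eq:data}.
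\end{enumerate}
\end{theorem}

The instances in (i) satisfy every hypothesis of Theorem \ref{thm:main}, with $\hat u=u^\star$, except that the constant $\kappa$ is large. For regular data, the threshold between tractable and intractable sampling is thus of order $1/\log d$. Part (ii) shows that typical noise does not remove the obstruction, even for forward maps whose condition number tends to one.

\section{Proof of Sampling Error Bounds for Sparsity-Promoting Models}\label{sec:proofs}

\subsection{Gaussian Noise and Random Forward Maps}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Each $\xi_j$ is standard normal. Hence $\Prob(\|\xi\|_\infty>2\sqrt L)\le2/d$ and $\E[e^{\xi_j^2/2};|\xi_j|\le2\sqrt L]\le2\sqrt L$. By Markov's inequality, the first bound in \eqref{eq:reg} fails with probability at most $2/d+2\sqrt L\,d^{-a/2}$.

Since $d^{at}\le1+d^at$ for $t\in[0,1]$, condition \eqref{eq:P1} gives $\int d^{aN}\dd\Pi\le(1+1/d)^d\le e$. For each $u$, the expectation of $\Lambda(u)$ over the noise is $1$. So the second bound fails with probability at most $e/d$. The sum of these probabilities is at most $d^{-a/3}$ for large $d$.

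If $y=Au^\star$, then $\xi=0$ and $\Lambda\le1$, so both bounds hold.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
Let $\Gamma\in\R^{n\times d}$ have independent $\Nc(0,1/n)$ entries. By \cite[Theorem 4.6.1]{Ver}, for fixed $T$ and $|T|+t\le n$,
\[
\Prob\Bigl(\|\Gamma_T^T\Gamma_T-I\|_{op}>C\sqrt{(|T|+t)/n}\Bigr)\le2e^{-t}.
\]
Let $K$ be a constant multiple of $s$ that is admissible in Theorems \ref{thm:tensor} and \ref{thm:main} and satisfies $aK\ge40s$. Take a union bound over $|T|=2K$ with $t=3KL$. Take another over $T=S\cup T'$ with $|T'|=\lfloor K/L\rfloor+2$ and $t=K+3L$. Outside an event of probability $4/d$, the norms in the two families are at most $C\sqrt{KL/n}$ and $C\sqrt{(K+L)/n}$, respectively.

The second family also controls all column norms. Normalizing the columns therefore changes these bounds by at most a constant factor, and \eqref{eq:D1} and \eqref{eq:D2} hold once $n\ge C\kappa^{-2}(K+L)L^2$. The first claim now follows from Lemma \ref{lem:reg} and Theorem \ref{thm:main}. The second follows from the first and $\mu(\G^c)\le\omega$.
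\end{proof}

\subsection{The Computational Threshold}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We embed an antiferromagnetic Ising model in the posterior and use its classical relation to maximum cuts \cite{JS}. By \cite{BK}, there is $\eta_0\in(0,1)$ such that it is NP-hard, given a cubic graph on $s$ vertices, to find a cut within $\eta_0s$ of the maximum. Take such a graph, with adjacency matrix $W$, and set $d=s^2$. Limits below are as $d\to\infty$.

\emph{Step 1: a balanced scalar posterior.} For $\sqrt L\le z\le\sqrt{6bL}$, let $\tilde\nu_z$ have density $e^{-(x-z)^2/2}p(x)/Z_z$ on $\R$. Integrating over $[z,z+1]$ and using \eqref{eq:P3} and \eqref{eq:thick} gives $Z_z\ge cz^{-b}p(1)$ and $Z_z\ge cd^{-2b}$. Integrating over $[-1,1]$ and using the symmetry of $p$ gives $Z_z\ge ce^{-z^2/2}$. In particular,
\begin{equation}\label{eq:upper}
\frac{\dd\tilde\nu_z}{\dd x}\le Cz^be^{-(x-z)^2/2},\qquad|x|>1.
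\end{equation}
At $z=\sqrt L$, \eqref{eq:P1} gives $\tilde\nu_z(x>z/2)\le Cd^{-1/2}\to0$. At $z=\sqrt{6bL}$ we have $\tilde\nu_z(|x|\le1)\le Cd^{2b}e^{-(z-1)^2/2}\to0$, and then \eqref{eq:upper} gives $\tilde\nu_z(x>z/2)\to1$. By continuity we can fix $z$ in this range with $\tilde\nu_z(x>z/2)=1/2$.

For $x\sim\tilde\nu_z$, put $X=2x/z-1$, $\sigma=\operatorname{sign}X$, and $\Delta=X-\sigma$. On $\{|x|\le1\}\cup\{|x-z|\le z^{1/4}\}$ we have $z\Delta^2\le4z^{-1/2}$. Elsewhere we use \eqref{eq:upper} and $z\Delta^2\le4(x-z)^2/z$. It follows that, for each fixed $t>0$,
\begin{equation}\label{eq:spin}
\E e^{tz\Delta^2}\to1,\qquad\E\bigl[e^{-tz\Delta^2};\sigma=\pm1\bigr]\to\tfrac12 .
\end{equation}

\emph{Step 2: the instance.} Let $\lambda_0=20/\eta_0$. Put $\lambda=\lambda_0$ in case (i) and $\lambda=\lambda_0z$ in case (ii), and let $\delta=12\lambda/z^2$. Then $\delta\le12\lambda_0/L$ and $\delta\le12\lambda_0/\sqrt L$, respectively.

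Identify the vertices with $S=\{1,\dots,s\}$, and index the rows of $A$ by $\{1,\dots,d\}$ and by the edges. For $j\in S$, column $j$ has entry $\sqrt{1-\delta}$ in row $j$ and $\sqrt{\delta/3}$ in the rows of the three edges at $j$. For $j\notin S$, it has entry $1$ in row $j$. All other entries vanish. Then $J$ equals $\delta W/3$ on $S\times S$ and is zero elsewhere, so $\|J\|_{op}=\delta$.

Set $u_j^\star=z(1+\delta/2)/(1+\delta)$ on $S$, so that $A^TAu^\star$ equals $z(1+\delta/2)$ on $S$. Substitute $u_j=z(1+X_j)/2$ for $j\in S$. The posterior law of $X\in\R^s$ then has density proportional to $e^{\Phi(X)}$ with respect to the product of the laws in Step 1, where
\[
\Phi(X)=-\frac\lambda2X^TWX+\frac z2\,\xi_S^TX .
\]

\emph{Step 3: samples give large cuts.} In case (i), $\xi=0$. In case (ii), $\|\xi_S\|_2\le10\sqrt s$ with probability at least $0.99$, and we work on this event. Write $X=\sigma+\Delta$ coordinatewise. Since $\|W\|_{op}=3$ and $-\frac12\sigma^TW\sigma=2\cut(\sigma)-3s/2$, in both cases
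\[
\Bigl|\frac{\Phi(X)}\lambda-2\cut(\sigma)+\frac{3s}2\Bigr|\le\frac{\eta_0s}4+4\sqrt s\|\Delta\|_2+\frac32\|\Delta\|_2^2\le\frac{\eta_0s}2+C'\|\Delta\|_2^2 ,
\]
with $C'$ universal. We bound the normalizing constant from below by the contribution of one maximum cut. The posterior probability that $\cut(\sigma)$ falls short of the maximum by $\eta_0s$ or more is then at most
\[
e^{-\lambda\eta_0s}\left(\frac{\E e^{C'\lambda\Delta_1^2}}{\min_\pm\E[e^{-C'\lambda\Delta_1^2};\sigma_1=\pm1]}\right)^{s}\le(3e^{-20})^s
\]
for large $d$, by \eqref{eq:spin} and $\lambda_0\le\lambda\le\lambda_0z$.

A sampler as in (i) or (ii) would thus find a nearly maximal cut with probability at least $1/5$. The real constants in the instance depend only on $d$, so polynomially many of their digits can be given as advice. Polynomially many digits of $y$ can be simulated with negligible error. Repeating the experiment and fixing the random bits yields circuits of polynomial size for an NP-hard problem.
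\end{proof}

\section{Conclusions}\label{sec:conclusions}

Gamma, generalized gamma, and horseshoe posteriors can be statistically optimal and computable at the same time. A convex MAP estimator supplies the starting point, and the ordinary Gibbs sampler then converges in polynomially many iterations. Sampling demands more of the forward map than estimation does. A coordinate at the detection threshold has posterior variance of order $\log d$, so correlations of order $1/\log d$ between columns already produce interactions of order one.

Several questions remain. We have not optimized the exponent in Theorem \ref{thm:main}, and the bound is too large to serve as a stopping rule. The threshold is sharp for guarantees that cover all regular data. If success is required only with high probability over the noise, our results place it between $1/\log d$ and $1/\sqrt{\log d}$. We have kept the noise level and the global scale of the prior fixed, whereas many implementations sample them as well. Finally, highly coherent forward maps, such as deconvolution on a fine grid, are not nearly orthogonal. Theorem \ref{thm:hard} shows that a guarantee for them must use structure beyond restricted eigenvalue bounds.

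\begin{thebibliography}{99}\small
\bibitem{At} Y. F. Atchad\'e, \emph{Approximate spectral gaps for Markov chain mixing times in high dimensions}, SIAM J. Math. Data Sci., 3 (2021).
\bibitem{BB} R. Bauerschmidt and T. Bodineau, \emph{A very simple proof of the LSI for high temperature spin systems}, J. Funct. Anal., 276 (2019).
\bibitem{BK} P. Berman and M. Karpinski, \emph{On some tighter inapproximability results}, in Proc. ICALP, 1999.
\bibitem{BKP} S. Bhattacharya, K. Khare, and S. Pal, \emph{Geometric ergodicity of Gibbs samplers for the horseshoe and its regularized variants}, Electron. J. Stat., 16 (2022).
\bibitem{BBJJ} N. Biswas, A. Bhattacharya, P. E. Jacob, and J. E. Johndrow, \emph{Coupling-based convergence assessment of some Gibbs samplers for high-dimensional Bayesian regression with shrinkage priors}, J. R. Stat. Soc. B, 84 (2022).
\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, \emph{Spectral gap estimates for interacting particle systems via a Bochner-type identity}, J. Funct. Anal., 232 (2006).
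\bibitem{CPSS} D. Calvetti, M. Pragliola, E. Somersalo, and A. Strang, \emph{Sparse reconstructions from few noisy data: analysis of hierarchical Bayesian models with generalized gamma hyperpriors}, Inverse Problems, 36 (2020).
\bibitem{CS} D. Calvetti and E. Somersalo, \emph{Computationally efficient sampling methods for sparsity promoting hierarchical Bayesian models}, arXiv:2303.16988.
\bibitem{CSS} D. Calvetti, E. Somersalo, and A. Strang, \emph{Hierachical Bayesian models and sparsity: $\ell_2$-magic}, Inverse Problems, 35 (2019).
\bibitem{CPS} C. M. Carvalho, N. G. Polson, and J. G. Scott, \emph{The horseshoe estimator for sparse signals}, Biometrika, 97 (2010).
\bibitem{CSV} I. Castillo, J. Schmidt-Hieber, and A. van der Vaart, \emph{Bayesian linear regression with sparse priors}, Ann. Statist., 43 (2015).
\bibitem{EKZ} R. Eldan, F. Koehler, and O. Zeitouni, \emph{A spectral condition for spectral gap: fast mixing in high-temperature Ising models}, Probab. Theory Related Fields, 182 (2022).
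\bibitem{GB} J. E. Griffin and P. J. Brown, \emph{Inference with normal-gamma prior distributions in regression problems}, Bayesian Anal., 5 (2010).
\bibitem{HS} R. Holley and D. Stroock, \emph{Logarithmic Sobolev inequalities and stochastic Ising models}, J. Stat. Phys., 46 (1987).
\bibitem{JS} M. Jerrum and A. Sinclair, \emph{Polynomial-time approximation algorithms for the Ising model}, SIAM J. Comput., 22 (1993).
\bibitem{JOB} J. Johndrow, P. Orenstein, and A. Bhattacharya, \emph{Scalable approximate MCMC algorithms for the horseshoe prior}, J. Mach. Learn. Res., 21 (2020).
\bibitem{KSTZ1} S. Kumar, P. Sarkar, K. Tian, and Y. Zhu, \emph{Spike-and-slab posterior sampling in high dimensions}, arXiv:2503.02798.
\bibitem{KSTZ2} S. Kumar, P. Sarkar, K. Tian, and Y. Zhu, \emph{High-magnetization sampling at low temperatures: Ising models and Bayesian sparse linear regression}, arXiv:2609.08873.
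\bibitem{LZ} H. Lee and K. Zhang, \emph{Fast mixing of data augmentation algorithms: Bayesian probit, logit, and lasso regression}, preprint, 2024.
\bibitem{LXC} I. Lee, X. Xu, and Y. Chi, \emph{Diffusion models are provably efficient priors for sparse recovery}, arXiv:2611.24602.
\bibitem{MW} A. Montanari and Y. Wu, \emph{Provably efficient posterior sampling for sparse linear regression via measure decomposition}, preprint, 2024.
\bibitem{NW} R. Nickl and S. Wang, \emph{On polynomial-time computation of high-dimensional posterior measures by Langevin-type algorithms}, J. Eur. Math. Soc., 26 (2024).
\bibitem{PK} S. Pal and K. Khare, \emph{Geometric ergodicity for Bayesian shrinkage models}, Electron. J. Stat., 8 (2014).
\bibitem{RWY} G. Raskutti, M. J. Wainwright, and B. Yu, \emph{Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls}, IEEE Trans. Inform. Theory, 57 (2011).
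\bibitem{RW} M. R\"ockner and F.-Y. Wang, \emph{Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups}, J. Funct. Anal., 185 (2001).
\bibitem{RV} M. Rudelson and R. Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math., 61 (2008).
\bibitem{SW} D. Sanz-Alonso and N. Waniorek, \emph{Hierarchical Bayesian inverse problems: a high-dimensional statistics viewpoint}, arXiv:2401.03074.
\bibitem{SL} Q. Song and F. Liang, \emph{Nearly optimal Bayesian shrinkage for high-dimensional regression}, Sci. China Math., 66 (2023).
\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.
\bibitem{YWJ} Y. Yang, M. J. Wainwright, and M. I. Jordan, \emph{On the computational complexity of high-dimensional Bayesian variable selection}, Ann. Statist., 44 (2016).
\end{thebibliography}

\appendix

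\section{Scalar Estimates}\label{app:scalar}

\begin{proof}[Verification of Examples \ref{ex:gamma}--\ref{ex:hs}]
Write $P(x)=\int_{-x}^xp$. Implied constants do not depend on $d$.

In Example \ref{ex:gamma} the hyperprior has density $\frac r{\Gamma(\beta)\theta}(\theta/\vartheta)^{r\beta}e^{-(\theta/\vartheta)^r}$, and $1/\Gamma(\beta)\asymp\beta$. The left side of \eqref{eq:P1} is therefore at most $\E\min\{\sqrt\theta,1\}\lesssim\beta\log R$, and $p(x)\lesssim\beta/x$. Integrating over $\theta\in[x^2,2x^2]$ gives $xp(x)\gtrsim\beta(x/R)^{2r\beta}$ for $x\le R$. Since $\Prob(\theta\le t)\lesssim(t/\vartheta)^{r\beta}$, we also have $P(x)\lesssim(x/R)^{2r\beta}\,\E|Z|^{-2r\beta}$ with $Z$ standard normal. Hence $P(x)\lesssim xp(x)/\beta$ on $(0,R]$, and $p(x)\asymp\beta/x$ on $[1,R]$.

In Example \ref{ex:inv}, put $\tau=\sqrt\vartheta$ and $k=2|r|\beta$. The density of $\theta/\vartheta$ vanishes to infinite order at zero and behaves like $t^{-1-k/2}$ at infinity. Thus $p(x)\asymp\tau^{-1}(1+|x|/\tau)^{-1-k}$. In Example \ref{ex:hs} we have $p(x)\asymp\tau^{-1}\log(1+\tau^2/x^2)$ by \cite[Theorem 1]{CPS}, and we put $k=1$. In both cases the left side of \eqref{eq:P1} is $O(\tau^{\min\{k,1\}}\log(1/\tau))$. Moreover $P(x)\lesssim(1+x/\tau)^kxp(x)$, and $p(x)\asymp\tau^kx^{-1-k}$ for $x\ge1$.

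These estimates give \eqref{eq:P1}, \eqref{eq:P2}, and \eqref{eq:P3} in all three examples.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Let $x_0=R$ and $x_k=2^{1-k}/R$ for $k\ge1$. Put $I_k=\{x_{k+1}<|x|\le x_k\}$ and $m_k=\nu_z(I_k)$, and write $Q=\E(F(x)-G(\theta))^2$.

By monotonicity of $p$ and \eqref{eq:P2}, $2x_{k+2}\,p(x_{k+2})\le d^bx_k\,p(x_k)$. Hence $p(x_{k+2})\le D\,p(x_k)$ for all $k\ge0$, where $D:=d^bR^2$. Since $\phi_\theta(x)$ decreases in $|x|$,
\[
q(\dd\theta\,|\,x)\ge D^{-1}q(\dd\theta\,|\,x_k),\qquad x\in I_k\cup I_{k+1}.
\]
Let $c_k=\int G(\theta)\,q(\dd\theta\,|\,x_k)$ and $e_k=\int_{I_k\cup I_{k+1}}(F-c_k)^2\,\dd\nu_z$. Jensen's inequality gives $\sum_ke_k\le2DQ$. Comparing $c_k$ and $c_{k-1}$ with $F$ on $I_k$ then gives
\[
\sum_{k\ge1}m_k(c_k-c_{k-1})^2\le2\sum_{k\ge1}(e_k+e_{k-1})\le8DQ .
\]

On $|x|\le1/R$, the factor $e^{zx-x^2/2}$ lies in $[e^{-2},e]$. For $k\ge1$, the prior mass of $I_k$ is at least $x_kp(x_k)$. So \eqref{eq:P2} yields $T_k:=\sum_{l\ge k}m_l\le e^3d^bm_k$ for $k\ge1$. Let $g_k=|c_k-c_0|$, a bounded sequence. Summation by parts gives
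\[
\sum_{k\ge1}m_kg_k^2=\sum_{k\ge1}T_k(g_k^2-g_{k-1}^2)\le2e^3d^b\sum_{k\ge1}m_kg_k|c_k-c_{k-1}| .
\]
By Cauchy--Schwarz, $\sum_km_kg_k^2\le32e^6d^{2b}DQ$. Finally,
\[
\Var F\le\int(F-c_0)^2\,\dd\nu_z\le2\sum_ke_k+2\sum_km_kg_k^2\le Cd^{3b}R^2Q .\qedhere
\]
\end{proof}

Let $M(z)$ and $V(z)$ be the mean and variance of $\nu_z$, and note that $M'=V$. Put
\[
B:=100bL,\qquad\sigma^2(z):=V(z)+d^{-2}.
\]

\begin{lemma}\label{lem:scalar}
Under Assumption \ref{ass:prior}, the following hold for large $d$, with $C$ universal.
\begin{enumerate}
\item[(i)] For all $z\in\R$ we have $\sigma^2(z)\le B$. If $x\sim\nu_z$ and $X=x-M(z)$, then
\[
\E\bigl[X^{2k}e^{X^2/B}\bigr]\le CB^{k-1}\sigma^2(z),\qquad k=1,2,3 .
\]
If $|z|\le R$, then $|M(z)-z|\le\sqrt B$.
\item[(ii)] For $|z|\le2\sqrt L$,
\[
\int\min\{|x|,1\}\,\dd\nu_z\le Cd^{-1-a}e^{z^2/2},\qquad V(z)\le CLd^{-1-a}e^{z^2/2}.
\]
\end{enumerate}
\end{lemma}

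\begin{proof}
(i) Let $\bar z$ be the point of $[-R,R]$ nearest to $z$. We claim that $\E e^{(x-\bar z)^2/4}\le d^{3b}$. For $|z|\le R$, this expectation is a ratio whose numerator is at most $1$. Its denominator is at least $e^{-1/2}d^{-2b}/2$ by \eqref{eq:thick}. For $z>R$, the integrand decreases on $[-R,R]$ and $\dd\nu_z/\dd\nu_R$ increases, so the expectation is at most its value at $z=R$. The case $z<-R$ is symmetric.

Jensen's inequality now gives $V(z)+(M(z)-\bar z)^2\le12bL$, and hence $\E e^{X^2/8}\le d^{6b}$. The event $X^2\le B$ contributes at most $eB^{k-1}V(z)$ to the stated moment. On its complement,
\[
X^{2k}e^{X^2/B}\le Ce^{X^2/32}\le Ce^{X^2/8}e^{-3B/32},
\]
which contributes at most $Cd^{6b-9b}\le Cd^{-2}$.

(ii) Write the density of $\nu_z$ as a multiple of $e^{zx-x^2/2}p(x)$. By symmetry of $p$, this function has integral at least $e^{-1/2}/2$ over $[-1,1]$. Now use \eqref{eq:P1} together with $e^{zx-x^2/2}=e^{z^2/2}e^{-(x-z)^2/2}$ and $x^2e^{-(x-z)^2/2}\le CL\min\{|x|,1\}$.
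\end{proof}

\section{Approximate Tensorization of the Posterior}\label{app:tensor}

This appendix proves Theorem \ref{thm:tensor}. We assume $K\ge100bs/a$, so that $\omega\le d^{-20}$. Constants $C$ depend only on $(a,b)$. We choose $\kappa$ small in terms of these constants, and then $d$ large.

\subsection{Contraction and a Crude Variance Bound}

Put $\delta=\kappa/\sqrt L$ and $\|w\|_{(K)}=\|w\|_2+\|w\|_1/\sqrt K$. Sort the entries of $w$ by magnitude and split them into blocks of size $K$. The $\ell_2$ norm of each block after the first is at most $K^{-1/2}$ times the $\ell_1$ norm of the preceding block. So the $\ell_2$ norms of the blocks sum to at most $\|w\|_{(K)}$, and \eqref{eq:D1} gives
\begin{equation}\label{eq:bil}
|w^TJw'|\le\delta\|w\|_{(K)}\|w'\|_{(K)},\qquad w,w'\in\R^d .
\end{equation}
If $N(u)\le K$, the set $S\cup\{j:|u_j|>1\}$ has at most $2K$ elements, and therefore
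\begin{equation}\label{eq:cone}
\|v\|_1\le\sqrt{2K}\|v\|_2+K,\qquad\|v\|_{(K)}\le3\|v\|_2+\sqrt K .
\end{equation}
Since $K\le d\le R$ and $\|u^\star\|_\infty\le R/2$, it follows that on $\G$
\begin{equation}\label{eq:onG}
\|v\|_{(K)}\le61\sqrt{KL},\quad\|Jv\|_\infty\le122\sqrt{KL},\quad\|u\|_\infty\le R,\quad\max_j|z_j|\le R .
\end{equation}

Let $\mu_0=\bigotimes_j\nu_{u_j^\star+\xi_j}$. It is obtained from $\bar\mu$ by replacing $\|Av\|_2$ with $\|v\|_2$ in $\Lambda$. Thus $\dd\bar\mu/\dd\mu_0\propto e^{-v^TJv/2}$.

\begin{lemma}\label{lem:contract}
Each of $\mu$, $\bar\mu$, and $\mu_0$ gives $\G^c$ mass at most $\omega$.
\end{lemma}

\begin{proof}
Consider the set where $\|v_S\|_\infty\le1$ and $\|u_{S^c}\|_1<1$. It lies in $[-R,R]^d$, and its prior mass is at least $d^{-2bs}/2$ by \eqref{eq:P1} and \eqref{eq:thick}. On it, $\|Av\|_2\le\sqrt{2s}+1$ and $|\xi^Tv|\le2s\sqrt{3L}$, so $\Lambda\ge2d^{-s}$. Hence the normalizing constant of $\mu$ is at least $d^{-3bs}$.

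If $N(u)\le K$ and $\|v\|_2>20\sqrt{KL}$, then \eqref{eq:bil} and \eqref{eq:cone} give
\[
\log\Lambda(u)\le3\sqrt{KL}\,\|v\|_2-\tfrac12(1-16\delta)\|v\|_2^2\le-\tfrac14\|v\|_2^2\le-100KL .
\]
By \eqref{eq:reg}, $\int_{\{N>K\}}\Lambda\,\dd\Pi\le d^{s-aK}$. Therefore
\[
\bar\mu(\G^c)\le\mu(\G^c)\le d^{3bs}\bigl(d^{s-aK}+d^{-100K}\bigr)\le\omega .
\]

The bounds on the normalizing constant and on $\log\Lambda$ apply equally to $\mu_0$. By independence, Lemma \ref{lem:scalar}(ii), and \eqref{eq:reg},
\[
\int d^{aN/4}\,\dd\mu_0\le d^{as/4}\prod_{j\notin S}\bigl(1+Cd^{a/4}d^{-1-a}e^{\xi_j^2/2}\bigr)\le2d^{as/4}.
\]
Thus $\mu_0(\G^c)\le2d^{-a(K-s)/4}+d^{3bs-100K}\le\omega$.
\end{proof}

In the rest of this appendix, expectations and variances refer to $\bar\mu$ unless indicated otherwise. Define
\[
E_jf=\E[f\,|\,u_{-j}],\qquad D_j=I-E_j,\qquad\Lc=\sum_jD_j,\qquad\En(f)=\sum_j\E(D_jf)^2=\E[f\Lc f].
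\]

\begin{lemma}\label{lem:crude}
For every $f$ with values in $[0,1]$, we have $\Var(f)\le\omega^{-1/4}\En(f)+2d\,\omega^{7/8}$.
\end{lemma}

\begin{proof}
On $\G$ we have $|v^TJv|\le61^2\delta KL\le aKL/50$. Both $\bar\mu$ and $\mu_0$ give $\G$ mass at least $1/2$. Hence, on $\G$, the ratio $\dd\bar\mu/\dd\mu_0$ and its inverse are at most $2d^{aK/50}\le\omega^{-1/8}$. Since $E_jf$ does not depend on $u_j$, the Efron--Stein inequality for $\mu_0$ gives
\[
\Var_{\mu_0}(f)\le\sum_j\int(f-E_jf)^2\,\dd\mu_0\le\omega^{-1/8}\En(f)+d\omega .
\]
Likewise, $\Var(f)\le\E\bigl(f-\int f\,\dd\mu_0\bigr)^2\le\omega^{-1/8}\Var_{\mu_0}(f)+\omega$.
\end{proof}

\subsection{Two Interacting Coordinates}

Fix $i\ne j$ and condition on all other coordinates. Write $\epsilon=J_{ij}$. By \eqref{eq:D2}, $|\epsilon|B\le100b\kappa$, which is as small as we wish. The conditional law of $(u_i,u_j)$ is proportional to $e^{-\epsilon u_iu_j}\,\nu_\zeta\otimes\nu_{\zeta'}$ for some $\zeta,\zeta'\in\R$. Since $M$ is $B$-Lipschitz, the equations
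\[
m=M(\zeta-\epsilon m'),\qquad m'=M(\zeta'-\epsilon m)
\]
have a unique solution, which is continuous in $(\zeta,\zeta')$. Set $X=u_i-m$ and $Y=u_j-m'$. Their law is
\[
Z^{-1}e^{-\epsilon XY}\alpha(\dd X)\,\alpha'(\dd Y),
\]
where $\alpha$ and $\alpha'$ are the centered versions of $\nu_{\zeta-\epsilon m'}$ and $\nu_{\zeta'-\epsilon m}$. In terms of the fields \eqref{eq:field}, define
\begin{equation}\label{eq:pair}
\sigma_{i|j}:=\sigma(\zeta-\epsilon m')=\sigma(z_i+\epsilon Y),\qquad\sigma_{j|i}:=\sigma(\zeta'-\epsilon m)=\sigma(z_j+\epsilon X).
\end{equation}
These two quantities do not depend on $u_i$ or $u_j$.

For bounded $f$, let $\varphi_l=E_l[u_lD_lf]$ be the covariance of $f$ and $u_l$ given $u_{-l}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:phi}
\varphi_l^2\le V(z_l)\,E_l(D_lf)^2 .
\end{equation}

\begin{lemma}\label{lem:two}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2$ inner product and norm for the conditional law of $(u_i,u_j)$. For every bounded $f$ and every value of the other coordinates,
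\[
\langle D_if,D_jf\rangle\ge J_{ij}\langle\varphi_i,\varphi_j\rangle-CB\,J_{ij}^2\,\sigma_{i|j}\,\sigma_{j|i}\,\|D_if\|\,\|D_jf\| .
\]
\end{lemma}

\begin{proof}
Abbreviate $\sigma=\sigma_{i|j}$, $\sigma'=\sigma_{j|i}$, and $\Upsilon=\epsilon^2B\sigma\sigma'$. We repeatedly use $\sigma,\sigma'\le\sqrt B$ and $|\epsilon|B\le1$.

\emph{Step 1: the correlation has rank one to first order.} Write $e^{-\epsilon XY}=1-\epsilon XY+\rho$. Then
\[
0\le\rho\le\epsilon^2\psi(X)\psi(Y),\qquad\psi(t):=t^2e^{t^2/(2B)} .
\]
Lemma \ref{lem:scalar}(i) gives $\|\psi\|_{L^2(\alpha)}\le C\sqrt B\sigma$ and $\|X\psi\|_{L^2(\alpha)}\le CB\sigma$, and similarly for $\alpha'$. Because $\alpha'$ is centered, the marginal law of $X$ is $Z^{-1}(1+r)\alpha$, where $r(X)=\int\rho\,\dd\alpha'$. We have
\[
0\le r\le C\epsilon^2B\psi,\qquad1\le Z\le1+C\epsilon^2B^2 .
\]
In particular, $\|X\|\le C\sigma$, and $\|F\|_{L^2(\alpha)}\le2\|F\|$ for every function $F$ of $X$.

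Let $F(X)$ and $H(Y)$ have mean zero under the joint law. Then $\int F\,\dd\alpha=-\int Fr\,\dd\alpha$, so
\[
\Bigl|\int F\,\dd\alpha\Bigr|\le C\epsilon^2B^{3/2}\sigma\|F\|,\qquad\Bigl|\langle F,X\rangle-\int FX\,\dd\alpha\Bigr|\le C\epsilon^2B^2\sigma\|F\| .
\]
The same bounds hold for $H$. Insert them in the identity
\[
Z\langle F,H\rangle=\int F\,\dd\alpha\int H\,\dd\alpha'-\epsilon\int FX\,\dd\alpha\int HY\,\dd\alpha'+\iint FH\rho\,\dd\alpha\,\dd\alpha' ,
\]
and bound the last term by Cauchy--Schwarz. This gives
\begin{equation}\label{eq:rankone}
\bigl|\langle F,H\rangle+\epsilon\langle F,X\rangle\langle H,Y\rangle\bigr|\le C\Upsilon\|F\|\|H\| .
\end{equation}
Let $\varrho$ be the supremum of $\langle F,H\rangle$ over such $F$ and $H$ of unit norm. By \eqref{eq:rankone}, $\varrho\le C|\epsilon|\sigma\sigma'\le1/2$. Moreover, $\|E_iF\|\le\varrho\|F\|$ and $\|E_jH\|\le\varrho\|H\|$.

\emph{Step 2: reduction to additive functions.} Since $\varrho<1$, the sums of a function of $X$ and a function of $Y$ form a closed subspace of $L^2$. Write $f=c+F(X)+H(Y)+f^\perp$, where $F$ and $H$ have mean zero and $f^\perp$ is orthogonal to this subspace. Then $E_if^\perp=E_jf^\perp=0$, and we have the orthogonal decompositions
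\[
D_if=(F-E_iF)+f^\perp,\qquad D_jf=(H-E_jH)+f^\perp .
\]
Hence $\|F\|\le2\|D_if\|$ and $\|H\|\le2\|D_jf\|$. Using $\langle E_iF,H\rangle=\langle F,E_jH\rangle=\langle F,H\rangle$, we find
\[
\langle D_if,D_jf\rangle=\|f^\perp\|^2-\langle F,H\rangle+\langle E_iF,E_jH\rangle\ge-\langle F,H\rangle-\varrho^2\|F\|\|H\| .
\]
Also $|\langle D_if,X\rangle-\langle F,X\rangle|=|\langle E_iF,X\rangle|\le C\varrho\sigma\|F\|$, and similarly for $H$. Both $\varrho^2$ and $|\epsilon|\varrho\sigma\sigma'$ are at most $C\Upsilon$. So \eqref{eq:rankone} yields
\[
\langle D_if,D_jf\rangle\ge\epsilon\langle D_if,X\rangle\langle D_jf,Y\rangle-C\Upsilon\|D_if\|\|D_jf\| .
\]

\emph{Step 3: conclusion.} The function $\varphi_i$ depends only on $Y$ and has mean $\langle D_if,X\rangle$. The function $\varphi_j$ depends only on $X$ and has mean $\langle D_jf,Y\rangle$. By \eqref{eq:phi}, their covariance is at most $\varrho B\|D_if\|\|D_jf\|$ in absolute value. Since $|\epsilon|\varrho B\le C\Upsilon$, the lemma follows.
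\end{proof}

\subsection{A Bochner Inequality with a Small Defect}

\begin{lemma}\label{lem:bochner}
For every $f$ with values in $[0,1]$, we have $\E(\Lc f)^2\ge\frac12\En(f)-Cd^2\omega$.
\end{lemma}

\begin{proof}
Expand the square, and apply Lemma \ref{lem:two} to each pair $i\ne j$. In the error term use
\[
2\sigma_{i|j}\sigma_{j|i}\|D_if\|\|D_jf\|\le\sigma_{j|i}^2\|D_if\|^2+\sigma_{i|j}^2\|D_jf\|^2 .
\]
This gives
\begin{equation}\label{eq:bochner}
\E(\Lc f)^2\ge\En(f)+\E[\varphi^TJ\varphi]-\sum_i\E\bigl[\chi_i(D_if)^2\bigr],\qquad\chi_i:=CB\sum_{j\ne i}J_{ij}^2\sigma_{j|i}^2 .
\end{equation}
Since $|J_{ij}|B\le1$, $\varphi_l^2\le B$, and $\sigma_{j|i}^2\le B$, the set $\G^c$ contributes at most $Cd^2\omega$ to the last two terms. It therefore suffices to show that, for $u\in\G$,
\begin{equation}\label{eq:goal}
|\varphi^TJ\varphi|\le\tfrac14Q\quad\text{and}\quad\max_i\chi_i\le\tfrac14,\qquad\text{where }Q:=\sum_lE_l(D_lf)^2 .
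\end{equation}

\emph{Step 1: few fields are displaced.} For $w\in\R^d$, let $T(w)=\{j:|(Jw)_j|>a\sqrt L/20\}$. Suppose $\|w\|_{(K)}\le C\sqrt{KL}$. Take any $k\le K$ elements of $T(w)$, and apply \eqref{eq:bil} to $w$ and the vector of signs of $Jw$ on these elements. This gives $ka\sqrt L/20\le2C\delta\sqrt{kKL}$, so $k\le C'\kappa^2K/L$. For small $\kappa$ this excludes $k=K$ and shows
\begin{equation}\label{eq:count}
|T(w)|\le K/(2L).
\end{equation}

\emph{Step 2: the other coordinates outside $S$ have negligible variance.} Suppose $|t_j|\le|\xi_j|+a\sqrt L/10$ for $j$ in some index set. Then $|t_j|\le2\sqrt L$ and $e^{t_j^2/2}\le d^{a/5}e^{\xi_j^2/2}$. Summing over that set, Lemma \ref{lem:scalar}(ii) and \eqref{eq:reg} give
\begin{equation}\label{eq:quiet}
\sum_j\sigma^2(t_j)\le CLd^{-3a/10}+d^{-1}\le d^{-a/4}.
\end{equation}

\emph{Step 3: the first-order term.} Let $T=S\cup T(v)$. By \eqref{eq:onG} and \eqref{eq:count}, condition \eqref{eq:D2} applies to $T$, and $|T|\le2K$. By \eqref{eq:phi}, $\|\varphi_T\|_2^2\le BQ$. For $j\notin T$ we may take $t_j=z_j$ in \eqref{eq:quiet}, so Cauchy--Schwarz gives $\|\varphi_{T^c}\|_1^2\le d^{-a/4}Q$. We use \eqref{eq:D2} on $T\times T$ and \eqref{eq:bil} on the other blocks, and obtain
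\[
|\varphi^TJ\varphi|\le\bigl(\kappa B/L+C\sqrt B\,d^{-a/8}\bigr)Q\le\tfrac14Q .
\]

\emph{Step 4: the second-order term.} By \eqref{eq:onG} and Lemma \ref{lem:scalar}(i), for every $l$,
\[
|u_l-M(z_l)|\le|v_l|+|\xi_l|+|(Jv)_l|+\sqrt B\le C\sqrt{KL}.
\]
Consider a pair $i\ne j$. Since $m=M(z_i+J_{ij}Y)$ and $|J_{ij}|B\le1/2$, we get $|X|\le C\sqrt{KL}+|Y|/2$. The same holds with $X$ and $Y$ exchanged. Hence $|X|\le2C\sqrt{KL}$.

Fix $i$, let $w$ be $2C\sqrt{KL}$ times the $i$-th coordinate vector, and put $T_i=T\cup T(w)\cup\{i\}$. By \eqref{eq:count}, $|T_i\setminus S|\le K/L+1$. So \eqref{eq:D2} gives $\sum_{j\in T_i}J_{ij}^2\le\kappa^2/L^2$. For $j\notin T_i$, the field $t_j=z_j+J_{ij}X$ in \eqref{eq:pair} satisfies the hypothesis of Step 2. Therefore
\[
\chi_i\le CB\bigl(B\kappa^2/L^2+d^{-a/4}\bigr)\le\tfrac14 .
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
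The statements about $\G$ are contained in \eqref{eq:onG} and Lemma \ref{lem:contract}. Let $f$ take values in $[0,1]$ and put $f_t=e^{-t\Lc}f$. The operator $-\Lc$ is a bounded, self-adjoint Markov generator, so $f_t$ also takes values in $[0,1]$. By Lemma \ref{lem:bochner},
\[
\frac{\dd}{\dd t}\En(f_t)=-2\,\E(\Lc f_t)^2\le-\En(f_t)+Cd^2\omega,\qquad\text{so}\qquad\En(f_t)\le e^{-t}\En(f)+Cd^2\omega .
\]
Take $t_0=\log(1/\omega)\le dL$. Since $\En(f)\le d$, we have $\En(f_{t_0})\le Cd^2\omega$. This is small enough to absorb the large constant in Lemma \ref{lem:crude}, which gives $\Var(f_{t_0})\le Cd^2\omega^{3/4}$. Consequently
\[
\Var(f)=2\int_0^{t_0}\En(f_t)\,\dd t+\Var(f_{t_0})\le2\En(f)+Cd^3L\,\omega^{3/4}\le2\En(f)+\tfrac12\sqrt\omega ,
\]
where the last step uses $\omega\le d^{-20}$.
\end{proof}

\section{Approximate Tensorization and the General Bound}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
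\emph{Step 1: a weak Poincar\'e inequality for the sampler.} Under the joint posterior $\mu(\dd u)\prod_jq(\dd\theta_j\,|\,u_j)$, the transition operator of Algorithm \ref{alg} is $\mathsf Pf=\E[\E[f\,|\,\theta]\,|\,u]$. It is self-adjoint on $L^2(\mu)$, and $0\preceq\mathsf P\preceq I$. Let $f$ take values in $[0,1]$ and set $G=\E[f\,|\,\theta]$. Then
\begin{equation}\label{eq:dir}
\mathcal D(f):=\E\bigl(f(u)-G(\theta)\bigr)^2=\langle f,(I-\mathsf P)f\rangle_\mu\le\Var_\mu(f)-\Var_\mu(\mathsf Pf).
\end{equation}

Now replace $\mu$ by $\bar\mu$ in the joint law. This at most doubles the expectation of $(f-G)^2$. Given $(u_{-j},\theta_{-j})$, the pair $(u_j,\theta_j)$ then has the law in Lemma \ref{lem:gap} with $z=z_j$. By \eqref{eq:onG} and Lemma \ref{lem:contract}, $|z_j|\le R$ outside an event of probability at most $\omega$. Hence
\[
\E_{\bar\mu}\Var_{\bar\mu}(f\,|\,u_{-j})\le2\gamma^{-1}\mathcal D(f)+\omega .
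\]
Since $\Var_\mu(f)\le\Var_{\bar\mu}(f)+\omega$, Theorem \ref{thm:tensor} gives
\[
\Var_\mu(f)\le\frac{4d}\gamma\,\mathcal D(f)+\sqrt\omega .
\]
The operator $\mathsf P$ preserves the class of functions with values in $[0,1]$. Combining the last bound with \eqref{eq:dir} and iterating, we obtain
\begin{equation}\label{eq:decay}
\Var_\mu(\mathsf P^\ell f)\le\Bigl(1-\frac\gamma{4d}\Bigr)^{\ell}+\sqrt\omega .
\end{equation}

\emph{Step 2: the initial density.} The bound on $\hat u$ gives $|S\cup\hat S|\le(1+C_0)s\le K$. Let $u$ be a possible value of $u^0$ and let $v=u-u^\star$. For $j\in S\cup\hat S$ we have $|v_j|\le|\hat u_j-u_j^\star|+\sqrt L+1$. The other entries of $v$ have $\ell_1$ norm at most $1$. It follows from \eqref{eq:D1} that
\[
\|u\|_\infty\le R,\qquad\|v\|_1\le Cs\sqrt L,\qquad\|Av\|_2^2\le CsL,
\]
and so $\Lambda(u)\ge d^{-Cs}$. By \eqref{eq:thick}, the law of $u^0$ has density at most $2d^{2b|\hat S|}$ with respect to $\Pi$. By \eqref{eq:reg}, $\int\Lambda\,\dd\Pi\le d^s$. The density $f_0$ of $u^0$ with respect to $\mu$ therefore satisfies
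\[
f_0\le d^{C_1s}\le\omega^{-1/8}.
\]
Here $C_1$ depends only on $(b,C_0)$, and the second inequality holds once $K\ge40C_1s/a$.

\emph{Step 3: conclusion.} By reversibility, $u^\ell$ has density $\mathsf P^\ell f_0$ with respect to $\mu$. For $\ell\ge dKL/\gamma$, the first term on the right of \eqref{eq:decay} is at most $\sqrt\omega$. Applying \eqref{eq:decay} to $f=\omega^{1/8}f_0$ gives $\Var_\mu(\mathsf P^\ell f_0)\le2\omega^{1/4}$. Therefore
\[
\bigl\|\mathrm{Law}(u^\ell)-\mu\bigr\|_{TV}\le\tfrac12\sqrt{\Var_\mu(\mathsf P^\ell f_0)}\le\omega^{1/8}=d^{-aK/40}.
\]
Since $\gamma=cd^{-3b}R^{-2}$, this is the stated bound.
\end{proof}

\end{document}
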